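\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{How Much Is Screening Worth?\\ Sharp Bounds for Common Lotteries Without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A designer fills vertically ranked positions, without transfers, from a pool of agents whose private outside options have distribution $F$. Honarvar, Krysta and Tang show that one lottery offered to everyone does as well as any mechanism if $1/F$ is convex. We extend their theorem to every distribution in their model. Each such distribution makes $F^{-\alpha}$ convex for some $\alpha\ge1$. With $n$ position qualities, a common lottery fills the same positions as any mechanism once the pool is enlarged by a factor $\rho_n$, where $\rho_1=1$ and $\rho_n=\max_{0\le r\le1}\{r+(1-r^\alpha)\rho_{n-1}\}$. This factor equals one at $\alpha=1$ and is best possible for every $n$ and $\alpha$. For every $\alpha$ we also find the exact share of optimal utilization that a common lottery guarantees, and we characterize when screening is worth nothing.
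\end{abstract}

\section{Introduction}

Suppose an employer must staff positions that all applicants rank in the same way, and cannot adjust wages. Each applicant privately knows his outside option and turns down any offer below it. The employer could draw every offer from the same distribution. She could instead screen, by letting applicants choose between a likely offer of a poor position and an unlikely offer of a good one. How much can she gain by screening?

\citet{HKT}, henceforth HKT, introduce this problem and call the first procedure a \emph{common lottery}. Their main theorem says that if $1/F$ is convex, where $F$ is the distribution function of outside options, then a common lottery can match the mass that any mechanism places in each position. They also show that screening can help when convexity fails. They leave open how much it can help, and in exactly which markets.

Our main result answers the first question for all designer objectives at once. We grade distributions by an exponent $\alpha\ge1$ for which $F^{-\alpha}$ is convex. Every distribution in the model has such an exponent, and HKT's condition is $\alpha=1$. If a mechanism uses $n$ position qualities, a common lottery fills the same positions with $\rho_n(\alpha)$ times as many applicants, where
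\begin{equation}\label{eq:rho}
\rho_1(\alpha)=1,\qquad
\rho_n(\alpha)=\max_{0\le r\le1}\bigl\{r+(1-r^\alpha)\rho_{n-1}(\alpha)\bigr\}.
\end{equation}
No smaller factor works, for any $n$ or $\alpha$. The factor is one at $\alpha=1$ and grows like $\alpha^{-1/\alpha}n^{1-1/\alpha}$ when $\alpha>1$. Thus, for fixed $n$, HKT's conclusion degrades continuously in $\alpha$, but theirs is the only exponent with a bound independent of $n$.

A designer who counts only the total mass of positions filled loses much less. We determine the exact share $R(\alpha)$ of the optimum that a common lottery guarantees her, whatever the number of qualities. It is given by a scalar differential equation and falls from $1$ to $1-1/e$ as $\alpha$ grows.

We then answer the second question. For arbitrary distributions and capacities, we describe all attainable outcomes and give a necessary and sufficient condition for common lotteries to attain them. For the utilization objective with full-support capacities, the pool sizes at which screening strictly helps form an explicit interval.

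The proofs start from a representation of incentive compatibility. Every feasible mechanism arises from a single lottery, by truncating it at each outside option and applying a type-specific mean-preserving contraction. Jensen's inequality then reduces the worst case to distributions with $F^{-\alpha}$ affine and to menus in which each lottery contains one position. We solve that case by dynamic programming.

Section~\ref{sec:model} sets out the model and Section~\ref{sec:results} states the results. Section~\ref{sec:char} gives the representation, Section~\ref{sec:ordinal} allows heterogeneous cardinal preferences, and Section~\ref{sec:conclusion} concludes. All proofs are in the appendix.

\subsection{Related Literature}

The model and the case $\alpha=1$ are due to HKT. We use two further ideas of theirs: measuring an outcome by the mass of agents needed to attain it, and improving a common lottery by contracting the lotteries of low types. Our representation shows that contractions of this kind generate every feasible mechanism.

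In the literature on assignment without transfers that follows \citet{HZ}, \citet{KMRZ} and \citet{BM} obtain guarantees of $1-1/e$ for the size of random priority and probabilistic serial assignments. Their benchmark is the largest assignment, with no incentive constraints. The guarantee $1-1/e$ at the end of our range is therefore not new. What is new is the exact constant for each finite $\alpha$, and that $1-1/e$ is tight even against the best incentive compatible mechanism with vertical preferences.

Comparing a simple mechanism in a larger market with an optimal one in the original market goes back to \citet{BK}. Convexity of $F^{-\alpha}$ is a case of the generalized concavity used by \citet{CN}. \citet{CR} and \citet{SS} grade auction guarantees along a similar scale. Describing mean-preserving contractions by convex functions is standard \citep{KMS}, and our convex price functions follow the idea of \citet{DM}. In our problem the distribution being contracted is itself chosen by the designer, and each type has its own price function.

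\section{Model}\label{sec:model}

\subsection{Framework}

Position qualities and outside options lie in a grid $X=\{x_0<\dots<x_{N-1}\}$. HKT's baseline is the \emph{even grid} $x_k=k/(N-1)$. Our guarantees hold on every grid, and our worst-case examples use even grids. A function on a grid is \emph{convex} if its linear interpolation is convex.

There is a mass $D>0$ of agents. A share $f_i>0$ has type $i$, meaning outside option $x_i$, and $F_k=F(x_k)=\sum_{i\le k}f_i$. Position $k$ has quality $x_k$ and capacity $g_k\ge0$, with $\sum_kg_k=1$. Type $i$ accepts position $k$ if $k\ge i$, so an offer gives him utility $\max\{x_k,x_i\}$.

The designer's objective $V(s)$ is an upper semicontinuous function of the vector $s$ of masses filled. The \emph{utilization} objective is $V_{\mathrm{fill}}(s)=|s|=\sum_ks_k$.

\subsection{Direct Mechanisms}

A direct mechanism gives type $i$ position $k$ with probability $a_i(k)\ge0$, where $a_i(k)=0$ for $k<i$. Write
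\[
P_i=\sum_ka_i(k),\qquad U_i(\theta)=\sum_ka_i(k)(x_k-\theta)^+,\qquad s_k(a)=D\sum_{i\le k}f_ia_i(k).
\]
Here $U_i(\theta)$ is the gain of an agent with outside option $\theta$ who reports $i$ and rejects offers below $\theta$. The mechanism is \emph{feasible} if, for all $i,j,k$,
\begin{align}
U_i(x_i)&\ge U_j(x_i),\tag{$\mathrm{IC}_{i,j}$}\\
P_i&\le1,\tag{Agent-Feasibility}\\
s_k(a)&\le g_k.\tag{Position-Feasibility}
\end{align}
A vector $s$ is \emph{attainable} if $s=s(a)$ for some feasible $a$.

\subsection{Common Lotteries}

\begin{definition}
A mechanism is a \emph{common lottery} if there are numbers $\mu_k$ with $a_i(k)=\mu_k$ for all $i\le k$.
\end{definition}

A common lottery is incentive compatible and fills $s_k=DF_k\mu_k$. Hence a vector $0\le s\le g$ is attained by a feasible common lottery if and only if
\begin{equation}\label{eq:budget}
B(s):=\sum_k\frac{s_k}{F_k}\le D .
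\end{equation}
So $B(s)$ is the mass of agents a common lottery needs in order to fill $s$. Theorem~1 of HKT states that if $1/F$ is convex, every attainable $s$ satisfies \eqref{eq:budget}.

Under $V_{\mathrm{fill}}$, the best common lottery fills positions from the top down until \eqref{eq:budget} binds or all are full. HKT show that random priority implements it. We denote its outcome by $s^*$. If $s^*\ne g$ and $k^*$ is the lowest index with $s^*_{k^*}>0$, then
\begin{equation}\label{eq:rp}
B(s^*)=D,\qquad s^*_k=g_k\ \ (k>k^*),\qquad s^*_k=0\ \ (k<k^*).
\end{equation}

\subsection{Discussion of Model}

Assuming that $F^{-\alpha}$ is convex for some $\alpha\ge1$ excludes no distribution. If $x_k=\tau x_{k-1}+(1-\tau)x_{k+1}$, convexity at $x_k$ holds as soon as $(F_{k-1}/F_k)^\alpha\le\tau$, which is true for large $\alpha$. Convexity for one exponent implies it for all larger ones.

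\subsection{Mechanism Example}\label{sec:example}

The following example is HKT's. Take the even grid with $N=3$, uniform capacities, $D=1$ and $F=(\frac13,\frac5{12},1)$. Give type $0$ position $1$ for sure, and give the other types position $2$ with probability $\frac12$. This menu is feasible and fills $s=(0,\frac13,\frac13)$. A common lottery would need a mass $B(s)=\frac{17}{15}$ of agents to do the same. Here $1/F$ is not convex, but $F^{-3}$ is.

\section{Results}\label{sec:results}

We first bound the value of screening for general objectives, then for utilization. We then determine when this value is zero.

\subsection{A Sharp Guarantee for Common Lotteries}

\begin{theorem}\label{thm:main}
Let $\alpha\ge1$ and $n\ge1$, and define $\rho_n=\rho_n(\alpha)$ by \eqref{eq:rho}.
\begin{enumerate}
\item[(i)] If $F^{-\alpha}$ is convex, every attainable $s$ with at most $n$ positive entries satisfies
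\[
B(s)\le\rho_nD .
\]
Hence a common lottery attains $s$ with a mass $\rho_nD$ of agents, and attains $s/\rho_n$ with a mass $D$.
\item[(ii)] For every $\rho<\rho_n$, there is a market on an even grid, with $F^{-\alpha}$ affine and $n$ positive capacities, in which a feasible mechanism fills every position but $B(g)>\rho D$.
\end{enumerate}
\end{theorem}

Since $\rho_n(1)=1$, part (i) contains HKT's theorem. Like theirs, it places no restriction on the objective: with $n$ qualities on offer, enlarging the pool by the factor $\rho_n$ is worth at least as much as screening. If $V$ is concave and $V(0)\ge0$, then $V(s/\rho_n)\ge V(s)/\rho_n$, so a common lottery earns at least $1/\rho_n$ of the optimum with the original pool. Taking $V=B$ in part (ii) shows that this share is also best possible.

The recursion has a simple interpretation. In the worst case, each lottery on the menu contains one position, and each position is acceptable to far fewer agents than the next better one. The lowest position is offered with certainty. Suppose it is chosen by a fraction $r$ of the agents who find it acceptable. It then contributes $r$ to $B(s)/D$. To keep the marginal agent from switching, the designer must scale all other lotteries by about $1-r^\alpha$. She then faces the same problem with one quality fewer.

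\begin{corollary}\label{cor:growth}
For $\alpha>1$,
\[
\rho_{n+1}=\rho_n+\Bigl(1-\frac1\alpha\Bigr)(\alpha\rho_n)^{-1/(\alpha-1)},
\qquad
\alpha^{-1/\alpha}n^{1-1/\alpha}\le\rho_n\le n^{1-1/\alpha},
\]
and $\rho_n\sim\alpha^{-1/\alpha}n^{1-1/\alpha}$ as $n\to\infty$. The best factor valid for all distributions is $\lim_{\alpha\to\infty}\rho_n(\alpha)=n$.
\end{corollary}

For example, $\rho_2(2)=1.25$ and $\rho_3(2)=1.45$. If $1/F^2$ is convex, screening between two qualities is worth at most $25\%$ more applicants.

\subsection{Maximizing Utilization}

The factor $\rho_n$ is large only if the designer fills positions that few agents accept. A designer who maximizes utilization can give up on those positions at a bounded cost. To state that cost, fix $\alpha>1$ and consider
\begin{equation}\label{eq:ode}
w'(\sigma)=\sup_{0<r<1}\Bigl\{r-\frac{\alpha r^\alpha}{1-r^\alpha}\bigl(w(\sigma)-r(1-e^{-\sigma})\bigr)\Bigr\},\qquad w(0)=0 .
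\end{equation}
Lemma~\ref{lem:ode} shows that this equation has a unique $C^1$ solution on $[0,\infty)$, and that $w(\sigma_\alpha)=1$ at exactly one point $\sigma_\alpha$. Define
\[
R(\alpha)=1-e^{-\sigma_\alpha}.
\]

\begin{theorem}\label{thm:fill}
Let $\alpha>1$.
\begin{enumerate}
\item[(i)] If $F^{-\alpha}$ is convex, then $|s^*|\ge R(\alpha)\,|s|$ for every attainable $s$.
\item[(ii)] For every $R'>R(\alpha)$, there is a market on an even grid, with $F^{-\alpha}$ affine, in which a feasible mechanism fills every position but $|s^*|<R'$.
\item[(iii)] With $\eta=\frac{\alpha-1}{\alpha+1}$, we have $1-\eta e^{-\eta}\le R(\alpha)<1$. Moreover, $R(\alpha)\to1$ as $\alpha\downarrow1$, and $R(\alpha)\to1-1/e$ as $\alpha\to\infty$.
\end{enumerate}
\end{theorem}

Random priority achieves this guarantee without any knowledge of $F$ or $\alpha$. For a sense of scale, a rough numerical integration, on which nothing below relies, gives $R(2)\approx0.93$.

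\subsection{An Exact Converse}

We now fix the distribution and the capacities. Let $\mathcal C_i$ be the set of convex functions $\phi$ on $\{x_i,\dots,x_{N-1}\}$ with $\phi(x_i)\ge0$.

\begin{definition}
A \emph{price system} is a family $(\phi_i)_{i=0}^{N-1}$ with $\phi_i\in\mathcal C_i$ and $\sum_{i\le k}f_i\phi_i(x_k)\le1$ for every $k$.
\end{definition}

When $1/F$ is convex, $\phi_i=1/F$ is a price system, and it yields the budget constraint \eqref{eq:budget}. In general the designer faces one budget constraint for each price system.

\begin{theorem}\label{thm:exact}
Let $F$ and $g$ be arbitrary.
\begin{enumerate}
\item[(i)] A vector $0\le s\le g$ is attainable if and only if $\sum_ks_k\min_{i\le k}\phi_i(x_k)\le D$ for every price system.
\item[(ii)] Common lotteries attain all attainable vectors, for all $D$, if and only if some price system has $\phi_i(x_k)=1/F_k$ whenever $i\le k$ and $g_k>0$.
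\end{enumerate}
\end{theorem}

Let $\hat\phi$ be the largest convex function on $X$ below $1/F$, and call $k$ a \emph{contact point} if $\hat\phi(x_k)=1/F_k$. The indices $0$ and $N-1$ are contact points, and $\hat\phi$ is affine between consecutive contact points. So $\hat\phi$ is positive and decreasing, and $\phi_i=\hat\phi$ is a price system. HKT's conclusion therefore holds whenever every position with positive capacity is a contact point.

For utilization, contact points give a complete answer. HKT's partial converse finds some pool size at which screening helps. The next result finds all of them.

\begin{theorem}\label{thm:range}
Suppose $g$ has full support and $1/F$ is not convex. Let $k^\circ$ be the largest index that is not a contact point. No common lottery maximizes $V_{\mathrm{fill}}$ if and only if
\[
\sum_{k>k^\circ}\frac{g_k}{F_k}<D<\sum_{k}\frac{g_k}{F_k}.
\]
\end{theorem}

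In words, random priority is optimal exactly when it fills everything or uses only contact points. In the example of Section~\ref{sec:example}, screening helps exactly when $\frac13<D<\frac{32}{15}$.

\section{Characterizing Feasible Mechanisms}\label{sec:char}

HKT observe that local incentive constraints do not imply global ones in this model. The following representation handles all of the constraints at once.

\begin{proposition}\label{prop:rep}
A direct mechanism $a$ is incentive compatible and agent-feasible if and only if there is $\mu\in\mathbb R^N_+$ with $\sum_k\mu_k\le1$ such that
\begin{equation}\label{eq:rep}
\sum_{k\ge i}a_i(k)\phi(x_k)\le\sum_{k\ge i}\mu_k\phi(x_k)\qquad\text{for all $i$ and all $\phi\in\mathcal C_i$.}
\end{equation}
\end{proposition}

We call $\mu$ a \emph{base lottery} of $a$. As a common lottery, it gives every type the same utility as $a$. Type $i$ receives a mean-preserving contraction of the part of $\mu$ at or above $x_i$, possibly after some of the mass at $x_i$ is discarded. In Section~\ref{sec:example} the base lottery is $(\frac12,0,\frac12)$, and type $0$ receives its mean.

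When $1/F$ is convex, taking $\phi=1/F$ in \eqref{eq:rep} and summing over types gives $B(s)\le D\sum_k\mu_k\le D$, which is HKT's theorem. For $\alpha>1$, the function $1/F$ is a concave increasing transformation of the convex function $F^{-\alpha}$. We therefore test each type against a different tangent line of that transformation.

\section{Common Ordinal Preferences}\label{sec:ordinal}

Following HKT, suppose each agent also has a private taste $\gamma$ in a finite set, independent of the index $i$ of his outside option. Taste $\gamma$ assigns utilities $x^\gamma_0<\dots<x^\gamma_{N-1}$ to the qualities. A mechanism may screen on both $i$ and $\gamma$, while a common lottery depends on neither. The guarantees are unchanged.

\begin{proposition}\label{prop:ordinal}
If $x_k^\gamma\mapsto F_k^{-\alpha}$ is convex for every $\gamma$, then the conclusions of Theorems~\ref{thm:main}(i) and~\ref{thm:fill}(i) hold in this model.
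\end{proposition}

\section{Conclusion}\label{sec:conclusion}

The optimality of common lotteries under convex $1/F$ is the endpoint of a family of sharp bounds that covers every distribution. Screening is worth at most a factor $\rho_n(\alpha)$ in applicants and a factor $1/R(\alpha)$ in utilization. Both bounds are approached by menus in which each agent applies to a single position.

Two questions remain. Theorem~\ref{thm:exact} describes the attainable set for any $F$ by linear inequalities, but we do not have a closed form for the optimal menu. And $R(\alpha)$ is the worst case over all numbers of qualities; we have not determined the best utilization guarantee for fixed $n$.

\appendix
\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:rep}}

\begin{proof}
The cone $\mathcal C_i$ is generated by the functions $1$, $\pm(x-x_i)$, and $(x-x_k)^+$ for $k>i$. Writing $U_\mu(\theta)=\sum_k\mu_k(x_k-\theta)^+$, condition \eqref{eq:rep} is therefore equivalent to requiring, for all $i$,
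\begin{equation}\label{eq:rep2}
P_i\le\sum_{k\ge i}\mu_k,\qquad U_i(x_i)=U_\mu(x_i),\qquad U_i(x_k)\le U_\mu(x_k)\quad(k>i).
\end{equation}

Suppose \eqref{eq:rep} holds. Then $P_i\le1$. For all $i$ and $j$, the function $(x-x_i)^+$ belongs to $\mathcal C_j$, so $U_j(x_i)\le U_\mu(x_i)=U_i(x_i)$. This is $\mathrm{IC}_{i,j}$.

Conversely, let $a$ be incentive compatible and agent-feasible. Put $v_k=U_k(x_k)$ and
\[
T_0=1,\qquad T_k=\frac{v_{k-1}-v_k}{x_k-x_{k-1}}\quad(1\le k\le N-1),\qquad T_N=0 .
\]
The constraints $\mathrm{IC}_{k-1,k}$ and $\mathrm{IC}_{k+1,k}$ give
\begin{align*}
v_{k-1}&\ge U_k(x_{k-1})=v_k+P_k(x_k-x_{k-1}),\\
v_{k+1}&\ge U_k(x_{k+1})\ge v_k-P_k(x_{k+1}-x_k).
\end{align*}
With $P_0\le1$ and $P_{N-1}\ge0$, these show that $T_{k+1}\le P_k\le T_k$ for every $k$. Set $\mu_k=T_k-T_{k+1}\ge0$. Then $\sum_{k\ge i}\mu_k=T_i\ge P_i$ and $\sum_k\mu_k=1$. Also $U_\mu(x_{N-1})=0=v_{N-1}$ and
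\[
U_\mu(x_{k-1})-U_\mu(x_k)=T_k(x_k-x_{k-1})=v_{k-1}-v_k ,
\]
so $U_\mu(x_k)=v_k$ for all $k$. The last condition in \eqref{eq:rep2} is now $\mathrm{IC}_{k,i}$.
\end{proof}

\subsection{Reduction to Single-Position Lotteries}

Fix $\alpha\ge1$ and let $\beta=1/\alpha$. For a scale $\lambda>0$, relabel index $k$ by
\[
z_k=(\lambda F_k)^{-\alpha},\qquad\text{so that}\qquad \lambda z_k^\beta=1/F_k .
\]
Better positions have smaller labels.

All measures below are nonnegative and have finite support in $(0,\infty)$. Let $|\nu|$ be the mass of $\nu$, let $m(\nu)$ be its mean, and let $\nu_q$ be its restriction to $\{y:y^{-\beta}\ge q\}$. For a continuous function $p$, define
\[
H_p(\nu)=|\nu|\,p(m(\nu)),\qquad H_p(0)=0,\qquad J_p(\nu)=\int_0^\infty H_p(\nu_q)\,dq .
\]
Both functionals are homogeneous of degree one in $\nu$. We record two identities.

First, let $\nu=\sum_k\mu_k\delta_{z_k}$ and $\nu^i=\sum_{k\ge i}\mu_k\delta_{z_k}$. With $F_{-1}=0$, we have $\nu_q=\nu^i$ for $\lambda F_{i-1}<q\le\lambda F_i$, and $\nu_q=0$ for $q>\lambda$. Thus
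\begin{equation}\label{eq:Jsum}
J_p(\nu)=\lambda\sum_if_iH_p(\nu^i).
\end{equation}

Second, let $\nu=\nu'+b\delta_y$ and $t=y^{-\beta}$. Then
\begin{equation}\label{eq:add}
J_p(\nu)-J_p(\nu')=\int_0^t\bigl[H_p(\nu'_q+b\delta_y)-H_p(\nu'_q)\bigr]dq .
\end{equation}
If $y$ exceeds every atom of $\nu'$, then $\nu'_q=\nu'$ for $q\le t$, and this becomes
\begin{equation}\label{eq:peel}
J_p(\nu)-tH_p(\nu)=J_p(\nu')-tH_p(\nu').
\end{equation}

The first lemma bounds every mechanism by $J$. The second shows that $J$ is the value of an actual mechanism, and the third bounds $J$.

\begin{lemma}\label{lem:reduce}
Suppose $F^{-\alpha}$ is convex and $p:(0,\infty)\to\mathbb R$ is concave and nondecreasing. Let $a$ be feasible with base lottery $\mu$, and let $\nu=\sum_k\mu_k\delta_{z_k}$. Then
\[
\lambda\sum_ks_k(a)\,p(z_k)\le D\,J_{p^+}(\nu).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Jsum}, it suffices to show that $\sum_ka_i(k)p(z_k)\le H_{p^+}(\nu^i)$ for each $i$. If $\nu^i=0$, then $a_i=0$ by \eqref{eq:rep2}. If $p(z_i)\le0$, the left side is nonpositive, because $z_k\le z_i$ for $k\ge i$.

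Otherwise, let $\ell\ge p$ be a supporting line of $p$ at $m(\nu^i)$. Its slope is nonnegative, so $x_k\mapsto\ell(z_k)$ is convex. Since $\ell(z_i)\ge p(z_i)>0$, this function lies in $\mathcal C_i$. By \eqref{eq:rep},
\[
\sum_ka_i(k)p(z_k)\le\sum_ka_i(k)\ell(z_k)\le\sum_{k\ge i}\mu_k\ell(z_k)=H_p(\nu^i)\le H_{p^+}(\nu^i).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:realize}
Let $\nu$ be a probability measure with $n$ atoms, whose locations and weights are rational. There are a scale $\lambda$ and a market on an even grid, with $F^{-\alpha}$ affine and $n$ positive capacities, such that $g$ is attainable and
\[
\lambda\sum_kg_kp(z_k)=D\,J_p(\nu)\quad\text{for every $p$},\qquad \max\{z_k:g_k>0\}=m(\nu).
\]
\end{lemma}

\begin{proof}
The atoms of $\nu$ and the means of the nonzero $\nu_q$ form a finite set of rationals. Choose an arithmetic progression $z_0>\dots>z_{N-1}$, with $N\ge2$, that contains this set and ends at the smallest atom. Put
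\[
x_k=\frac k{N-1},\qquad F_k=\Bigl(\frac{z_{N-1}}{z_k}\Bigr)^\beta,\qquad\lambda=z_{N-1}^{-\beta},\qquad\mu_k=\nu(\{z_k\}).
\]
Then $F$ is a full-support distribution function, $z_k=(\lambda F_k)^{-\alpha}$, and $z_k$ is affine in $x_k$.

Give type $i$ the position with label $m(\nu^i)$, with probability $|\nu^i|$. The quality of this position is the mean of $\mu$ on $\{x_i,\dots,x_{N-1}\}$. It is therefore acceptable to type $i$, and \eqref{eq:rep} holds by Jensen's inequality. Choose $D$ so that $|s(a)|=1$, and set $g=s(a)$. The mechanism is feasible by Proposition~\ref{prop:rep}. The means $m(\nu^i)$ take exactly $n$ values, the largest being $m(\nu)$. The stated identity is \eqref{eq:Jsum}.
\end{proof}

For a fixed number of distinct atoms, $J_p(\nu)$ and $m(\nu)$ are continuous in the locations and the positive weights. The restriction to rationals is therefore harmless when we need only strict inequalities.

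\begin{lemma}\label{lem:potential}
Let $I\subseteq(0,\infty)$ be an interval that is unbounded above. Let $p$ and $G$ be continuous on $I$ and $C^1$ outside a finite set. Suppose that for all $z\in I$ outside this set and all $y>z$,
\begin{equation}\label{eq:tangent}
y^{-\beta}\bigl[p(z)+p'(z)(y-z)\bigr]\le G(z)+G'(z)(y-z).
\end{equation}
Then $J_p(\nu)\le|\nu|\,G(m(\nu))$ for every nonzero $\nu$ supported in $I$.
\end{lemma}

\begin{proof}
Letting $y\downarrow z$ in \eqref{eq:tangent} and using continuity gives $z^{-\beta}p(z)\le G(z)$ on $I$. This is the claim when $\nu$ has one atom.

We proceed by induction on the number of atoms. Let $y$ be the largest atom of $\nu$, and let $\nu'$ be the rest of $\nu$. Put $t=y^{-\beta}$, $h=G-tp$, $m=m(\nu)$ and $m'=m(\nu')$. Then $m'<m<y$ and $|\nu'|(y-m')=|\nu|(y-m)$.

The derivative of $h(z)/(y-z)$ is $[h(z)+h'(z)(y-z)]/(y-z)^2$, which is nonnegative for $z<y$ by \eqref{eq:tangent}. Hence $|\nu'|h(m')\le|\nu|h(m)$. By \eqref{eq:peel} and the induction hypothesis,
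\[
J_p(\nu)-tH_p(\nu)=J_p(\nu')-tH_p(\nu')\le|\nu'|h(m')\le|\nu|h(m)=|\nu|G(m)-tH_p(\nu).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
(i) Taking $r=0$ in \eqref{eq:rho} shows that $1=\rho_1\le\rho_2\le\cdots$. We may thus assume that $s=s(a)$ has exactly $n$ positive entries. Take $\lambda=1$, and let $\zeta_1<\dots<\zeta_n$ be the labels of these positions.

Let $\mu$ be a base lottery of $a$, and let $\bar k$ be the best position used. By \eqref{eq:rep2}, $U_\mu(x_{\bar k})=U_{\bar k}(x_{\bar k})=0$. So $\nu=\sum_k\mu_k\delta_{z_k}$ is supported in $I=[\zeta_1,\infty)$.

Let $p$ interpolate $z^\beta$ linearly between $0,\zeta_1,\dots,\zeta_n$. Let $G$ interpolate the values $G(\zeta_j)=\rho_j$ linearly. Extend both as constants beyond $\zeta_n$. Then $p$ is concave, nondecreasing and nonnegative, and $\sum_ks_kp(z_k)=B(s)$.

We verify \eqref{eq:tangent} on $I$. For $z>\zeta_n$ it reads $(\zeta_n/y)^\beta\le\rho_n$, which holds. For $\zeta_{j-1}<z<\zeta_j$, with $2\le j\le n$, it reads
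\[
y^{-\beta}p_j(y)\le G_j(y),
\]
where $p_j$ and $G_j$ are the affine functions that agree with $p$ and $G$ on this interval. If $z<y\le\zeta_j$, then $p_j(y)\le y^\beta$ and $G_j(y)\ge1$, as required.

If $y>\zeta_j$, put $r=(\zeta_j/y)^\beta\in(0,1)$, so that $y/\zeta_j=r^{-\alpha}$. Concavity gives $p_j(0)\ge0$. Hence $p_j(y)\le\zeta_j^\beta\,y/\zeta_j$, that is,
\[
y^{-\beta}p_j(y)\le r^{1-\alpha}.
\]
On the other hand, $(y-\zeta_{j-1})/(\zeta_j-\zeta_{j-1})\ge y/\zeta_j$, so \eqref{eq:rho} gives
\[
G_j(y)\ge\rho_{j-1}+(\rho_j-\rho_{j-1})r^{-\alpha}=r^{-\alpha}\bigl[\rho_j-(1-r^\alpha)\rho_{j-1}\bigr]\ge r^{1-\alpha}.
\]
This proves \eqref{eq:tangent}. Lemmas~\ref{lem:reduce} and~\ref{lem:potential} now give $B(s)\le D|\nu|G(m(\nu))\le\rho_nD$. The remaining claims follow from \eqref{eq:budget}.

(ii) Let $p(z)=z^\beta$, and let $S_n$ be the supremum of $J_p$ over probability measures with $n$ atoms. Then $S_1=1$. For $n\ge2$, take a probability measure $\nu'$ with $n-1$ atoms and $r\in(0,1)$. Put $\nu=(1-r^\alpha)\nu'+r^\alpha\delta_y$ with $y$ large. By \eqref{eq:peel},
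\[
J_p(\nu)=\Bigl(\frac{m(\nu)}y\Bigr)^\beta+(1-r^\alpha)\bigl[J_p(\nu')-y^{-\beta}H_p(\nu')\bigr].
\]
As $y\to\infty$, this tends to $r+(1-r^\alpha)J_p(\nu')$. By induction, $S_n\ge\rho_n$.

Given $\rho<\rho_n$, choose a rational probability measure $\nu$ with $n$ atoms and $J_p(\nu)>\rho$. In the market of Lemma~\ref{lem:realize}, $g$ is attainable and
\[
B(g)=\lambda\sum_kg_kz_k^\beta=DJ_p(\nu)>\rho D.\qedhere
\]
\end{proof}

\subsection{Proof of Corollary~\ref{cor:growth}}

\begin{proof}
Let $\kappa=\alpha/(\alpha-1)$. The concave function $r+(1-r^\alpha)\rho_n$ is maximized at $r=(\alpha\rho_n)^{1-\kappa}\in(0,1)$. This gives $\rho_{n+1}-\rho_n=\kappa^{-1}(\alpha\rho_n)^{1-\kappa}$, the stated recursion. By the mean value theorem, for some $\xi\in[\rho_n,\rho_{n+1}]$,
\[
\rho_{n+1}^\kappa-\rho_n^\kappa=\alpha^{1-\kappa}(\xi/\rho_n)^{\kappa-1}.
\]
Since $1\le\xi/\rho_n\le2-1/\alpha\le\alpha$, this increment lies in $[\alpha^{1-\kappa},1]$. So does $\rho_1^\kappa=1$. Therefore $n\alpha^{1-\kappa}\le\rho_n^\kappa\le n$, which gives both bounds and the limit in $\alpha$. As $n\to\infty$ we have $\rho_n\to\infty$, so $\xi/\rho_n\to1$ and $\rho_n^\kappa/n\to\alpha^{1-\kappa}$.
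\end{proof}

\subsection{Proof of Theorem~\ref{thm:fill}}

\begin{lemma}\label{lem:ode}
For $\alpha>1$, equation \eqref{eq:ode} has a unique $C^1$ solution on $[0,\infty)$. It is strictly increasing and reaches $1$. Moreover, Theorem~\ref{thm:fill}(iii) holds.
\end{lemma}

\begin{proof}
Let $A(r)=\alpha r^\alpha/(1-r^\alpha)$ and $\Delta=w-(1-e^{-\sigma})$. The right side of \eqref{eq:ode} equals
\[
\Phi(\sigma,\Delta)=\sup_{0<r<1}\bigl\{r-A(r)(1-r)(1-e^{-\sigma})-A(r)\Delta\bigr\}.
\]
We have $0\le A(r)(1-r)\le1$, with limit $1$ as $r\to1$. Hence $\Phi=\infty$ when $\Delta<0$, and $\Phi(\sigma,0)\ge e^{-\sigma}$.

For $\sigma,\Delta\ge0$, the function $\Phi$ takes values in $[0,1]$ and is $1$-Lipschitz in $\sigma$. In $\Delta$ it is convex, nonincreasing and lower semicontinuous, hence continuous on $[0,\infty)$. By Peano's theorem,
\[
\Delta'=\Phi(\sigma,\Delta^+)-e^{-\sigma},\qquad\Delta(0)=0
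\]
has a global $C^1$ solution. Its derivative is nonnegative wherever $\Delta\le0$, so $\Delta\ge0$ throughout, and we obtain a solution of \eqref{eq:ode}. Since $\Phi$ is nonincreasing in $\Delta$, the squared difference of two solutions is nonincreasing. This gives uniqueness on every interval starting at $0$.

Since $A(r)=o(r)$ as $r\to0$, we have $w'\ge\sup_r\{r-A(r)w\}>0$. While $w\le1$, this gives $w'\ge d_\alpha:=\sup_r\{r-A(r)\}>0$. So $w$ reaches $1$, with $\sigma_\alpha\le1/d_\alpha$, and $R(\alpha)<1$. Also $\sigma_\alpha\ge1$, because $w'\le1$. As $\alpha\to\infty$, we have $A(r)\to0$ for each $r$, so $d_\alpha\to1$ and $R(\alpha)\to1-1/e$.

Finally, write $r=e^{-2\tau}$. Since $\tau\coth\tau$ is increasing for $\tau>0$,
\[
\frac1{1-r}-A(r)=\frac{\alpha+1}2+\frac{\coth\tau-\alpha\coth(\alpha\tau)}2\le\frac{\alpha+1}2 .
\]
If $1-e^{-\sigma}\le2/(\alpha+1)$, it follows that $(1-e^{-\sigma})\bigl[1-A(r)(1-r)\bigr]\le1-r$ for all $r$, and hence $\Phi(\sigma,0)=e^{-\sigma}$. So $w=1-e^{-\sigma}$ up to $\sigma=\ln(1/\eta)$, where $w=1-\eta$. Since $w'\le1$, we get $\sigma_\alpha\ge\ln(1/\eta)+\eta$. Thus $R(\alpha)\ge1-\eta e^{-\eta}$, which tends to $1$ as $\alpha\downarrow1$.
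\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fill}(i) and (ii)]
Put $p(z)=z^\beta-1$, and put $G(z)=w(\beta\ln z)$ for $z\ge1$. Substituting $z=e^{\alpha\sigma}$ and $r=(z/y)^\beta$ turns \eqref{eq:ode} into
\begin{equation}\label{eq:hjb}
G'(z)=\Lambda(z,G(z)),\qquad
\Lambda(z,v):=\sup_{y>z}\Bigl\{y^{-\beta}p'(z)+\frac{y^{-\beta}p(z)-v}{y-z}\Bigr\}.
\end{equation}
In particular, $p$ and $G$ satisfy \eqref{eq:tangent} on $[1,\infty)$. Let $R=R(\alpha)$, $L=1-R$ and $\bar z=L^{-\alpha}$, so that $G(\bar z)=1$.

\medskip
(i) We first show that for every attainable $s$ and every $c>0$,
\begin{equation}\label{eq:linear}
\sum_ks_k\Bigl[\min\Bigl\{1,\frac c{F_k}\Bigr\}-L\Bigr]\le cD .
\end{equation}
Take $\lambda=L/c$ and $\tilde p(z)=p(\min\{z,\bar z\})$, which is concave and nondecreasing. The left side of \eqref{eq:linear} equals $c\lambda\sum_ks_k\tilde p(z_k)$.

Let $\tilde G$ equal $0$ on $(0,1]$, $G$ on $[1,\bar z]$, and $1$ on $[\bar z,\infty)$. The pair $\tilde p^+,\tilde G$ satisfies \eqref{eq:tangent}. For $z<1$ both sides vanish. For $1<z<\bar z$ the inequality follows from \eqref{eq:hjb}. For $z>\bar z$ it reads $y^{-\beta}(\bar z^\beta-1)\le1$. Since $0\le\tilde G\le1$, Lemmas~\ref{lem:reduce} and~\ref{lem:potential} give $\lambda\sum_ks_k\tilde p(z_k)\le D$. This proves \eqref{eq:linear}.

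If $s^*=g$, there is nothing more to show. Otherwise take $c=F_{k^*}$. By \eqref{eq:rp}, the bound $s\le g$, and \eqref{eq:linear},
\[
|s^*|=cD+\sum_kg_k\Bigl(1-\frac c{F_k}\Bigr)^+
\ge cD+\sum_ks_k\Bigl(1-\min\Bigl\{1,\frac c{F_k}\Bigr\}\Bigr)\ge(1-L)|s| .
\]

(ii) For $z\ge1$, let $W(z)$ be the supremum of $J_p(\nu)$ over probability measures on $[1,\infty)$ with mean $z$. By Lemma~\ref{lem:potential}, $0\le W\le G$. We show that $W=G$ and then build the market.

\emph{Step 1.} We claim that for $1\le z'<z<y$ and $t=y^{-\beta}$,
\begin{equation}\label{eq:bellman}
W(z)-tp(z)\ge\frac{y-z}{y-z'}\bigl[W(z')-tp(z')\bigr].
\end{equation}
Let $\nu'$ be any measure on $[1,\infty)$ with mean $z'$ and mass $(y-z)/(y-z')$. Put $b=1-|\nu'|$. Then $\nu=\nu'+b\delta_y$ is a probability measure with mean $z$. Since $\nu'$ may have atoms above $y$, we use \eqref{eq:add} in place of \eqref{eq:peel}.

Fix $q\le t$. The measure $\omega=\nu'-\nu'_q$ is supported above $y$, and $\nu'_q\ne0$ because $z'<y$. For $\tau_1,\tau_2\in[0,1]$, put $\pi=\nu'_q+\tau_1\omega+\tau_2b\delta_y$. Then
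\[
\int(v-y)\,d\pi(v)\le\int(v-y)\,d\nu'(v)<0,
\]
so $m(\pi)<y$. Direct differentiation and $p''<0$ give
\[
\frac{\partial^2H_p(\pi)}{\partial\tau_1\partial\tau_2}
=\frac{p''(m(\pi))}{|\pi|}\;b\,\bigl(y-m(\pi)\bigr)\int\bigl(v-m(\pi)\bigr)\,d\omega(v)\le0 .
\]
Integrating over the unit square,
\[
H_p(\nu'_q+b\delta_y)-H_p(\nu'_q)\ge H_p(\nu)-H_p(\nu').
\]
By \eqref{eq:add}, $J_p(\nu)-tH_p(\nu)\ge J_p(\nu')-tH_p(\nu')$. Taking the supremum over $\nu'$ and using homogeneity gives \eqref{eq:bellman}.

\emph{Step 2.} Letting $y\to\infty$ in \eqref{eq:bellman} shows that $W$ is nondecreasing, hence differentiable almost everywhere. For each $y$, \eqref{eq:bellman} says that $[W(z)-y^{-\beta}p(z)]/(y-z)$ is nondecreasing in $z<y$. At every point of differentiability of $W$, therefore,
\[
W'(z)\ge\Lambda(z,W(z))\ge\Lambda(z,G(z))=G'(z),
\]
where the second inequality uses $W\le G$. Since $W$ is nondecreasing and $W(1)=G(1)=0$, we obtain $W(z)\ge\int_1^zW'\ge G(z)$. Thus $W=G$.

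\emph{Step 3.} Given $R'>R$, choose $z>\bar z$ with $1-z^{-\beta}<R'$. Then $W(z)=G(z)>1$. So there is a rational probability measure $\nu$ with $J_p(\nu)>1$ whose mean $m$ satisfies $1-m^{-\beta}<R'$. In the market of Lemma~\ref{lem:realize}, $g$ is attainable and
\[
B(g)-\lambda=\lambda\sum_kg_kp(z_k)=DJ_p(\nu)>D\ge B(s^*).
\]
Every position with positive capacity has $1/F_k\le\lambda m^\beta$. Hence
\[
\lambda<B(g)-B(s^*)\le\lambda m^\beta(1-|s^*|),
\]
and so $|s^*|<1-m^{-\beta}<R'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

\begin{proof}
(i) For $s\ge0$, let $C(s)$ be the minimum of $\sum_kM_k$ over $M_k\ge0$ and $b_i(k)\ge0$, $i\le k$, subject to
\[
\sum_{i\le k}f_ib_i(k)=s_k\quad\text{for all }k,\qquad
\sum_{k\ge i}\bigl(b_i(k)-M_k\bigr)\phi(x_k)\le0\quad\text{for all $i$ and }\phi\in\mathcal C_i .
\]
By Proposition~\ref{prop:rep}, with $a=b/D$ and $\mu=M/D$, a vector $0\le s\le g$ is attainable if and only if $C(s)\le D$.

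Each $\mathcal C_i$ is finitely generated, so this is a finite linear program. It is bounded below, and $M_k=b_i(k)=s_k/F_k$ is feasible. Attach multipliers $p_k$ to the equalities. The nonnegative multipliers on the generators of $\mathcal C_i$ combine into a function $f_i\phi_i$ with $\phi_i\in\mathcal C_i$. The Lagrangian is
\[
\sum_kp_ks_k+\sum_kM_k\Bigl(1-\sum_{i\le k}f_i\phi_i(x_k)\Bigr)+\sum_k\sum_{i\le k}f_ib_i(k)\bigl(\phi_i(x_k)-p_k\bigr).
\]
It is bounded below on $M,b\ge0$ exactly when $(\phi_i)$ is a price system and $p_k\le\phi_i(x_k)$ for all $i\le k$. Strong duality gives
\[
C(s)=\max_{\text{price systems}}\ \sum_ks_k\min_{i\le k}\phi_i(x_k),
\]
which proves (i).

(ii) If the stated price system exists, part (i) gives $B(s)\le D$ for every attainable $s$.

Conversely, take $D=C(g)>0$. Then $g$ is attainable, so by hypothesis $B(g)\le C(g)$. Let $(\phi_i)$ achieve the maximum for $C(g)$. For each $k$,
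\[
F_k\min_{i\le k}\phi_i(x_k)\le\sum_{i\le k}f_i\phi_i(x_k)\le1 .
\]
Since $B(g)\le C(g)$, both inequalities are equalities whenever $g_k>0$. As every $f_i$ is positive, $\phi_i(x_k)=1/F_k$ for all such $k$ and all $i\le k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:range}}

\begin{proof}
If $D\ge B(g)$, a common lottery fills every position.

Suppose next that $D\le\sum_{k>k^\circ}g_k/F_k$. Then $s^*$ uses only contact points, so $\sum_ks^*_k\hat\phi(x_k)=D$. Let $s$ be attainable. Theorem~\ref{thm:exact}(i) gives $\sum_ks_k\hat\phi(x_k)\le D$. Since $\hat\phi$ is decreasing, \eqref{eq:rp} gives $(\hat\phi(x_{k^*})-\hat\phi(x_k))(s_k-s_k^*)\le0$ for every $k$. Summing,
\[
\hat\phi(x_{k^*})\bigl(|s|-|s^*|\bigr)\le\sum_k\hat\phi(x_k)(s_k-s^*_k)\le0 .
\]
So $s^*$ is optimal.

Finally, let $D$ lie strictly between the two bounds. We adapt HKT's perturbation. Write $k=k^\circ$. Then $s^*_k>0$, $s^*_{k+1}>0$, and $s^*\ne g$. Let $j$ be the largest contact point below $k$, and write $x_k=\tau x_j+(1-\tau)x_{k+1}$. Since $j$ and $k+1$ are consecutive contact points,
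\begin{equation}\label{eq:gap}
\frac\tau{F_j}+\frac{1-\tau}{F_{k+1}}=\hat\phi(x_k)<\frac1{F_k}.
\end{equation}
Let $d_j=\tau$, $d_k=-1$, $d_{k+1}=1-\tau$, and $d_l=0$ otherwise. For small $\varepsilon>0$ and $l\ge i$, define
\[
\mu_l=\frac{s^*_l}{DF_l}+\frac{\varepsilon d_l}{F_l},\qquad
a_i(l)=\begin{cases}\mu_l-\varepsilon d_l/F_j,&i\le j,\\ \mu_l,&i>j.\end{cases}
\]
These numbers are nonnegative, and $s(a)=s^*$. Condition \eqref{eq:rep} holds because $\sum_ld_l\phi(x_l)\ge0$ for convex $\phi$. By \eqref{eq:gap}, $\sum_l\mu_l<1$.

Now pick $l$ with $s^*_l<g_l$, and add the same small amount to $\mu_l$ and to $a_i(l)$ for every $i\le l$. This preserves \eqref{eq:rep}, the bound $\sum_l\mu_l\le1$, and the capacity constraints. The resulting mechanism is feasible by Proposition~\ref{prop:rep} and fills more than $|s^*|$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ordinal}}

\begin{proof}
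Let $D_\gamma$ be the mass of agents with taste $\gamma$, and let $s^\gamma$ be the masses they fill. By independence, their outside options have distribution $F$. The mechanism restricted to them is feasible in the baseline model on the grid $x^\gamma$, and the support of $s^\gamma$ lies within that of $s$.

Hence $B(s^\gamma)\le\rho_nD_\gamma$, and for $\alpha>1$ the pair $(s^\gamma,D_\gamma)$ satisfies \eqref{eq:linear} for every $c>0$. Both inequalities are linear, with coefficients that do not depend on $\gamma$. Summing over $\gamma$ gives them for $(s,D)$. Common lotteries are still described by \eqref{eq:budget}, so both conclusions follow as before.
\end{proof}

\end{document}
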